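\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\K}{\mathfrak K}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\dq}{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\colim}{colim}

\begin{document}
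\title{Which Finite Limits and Colimits Force Lov\'asz' Theorem?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lov\'asz (1967) proved that homomorphism counts determine a finite relational structure up to isomorphism. Dawar, Jakl and Reggio (2021) extended this to locally finite categories with pushouts and a proper factorisation system. We show that it is enough for idempotents to split and for split epimorphisms to have pushouts. We then determine all sufficient hypotheses of this kind. For locally finite categories with split idempotents, the existence of limits and colimits of prescribed finite shapes forces Lov\'asz' theorem if, and only if, it forces either pushouts of split epimorphisms, or kernel pairs and their coequalisers. This criterion can be read off the shapes. Its proof requires a locally finite category with all finite limits, finite coproducts and quotients by finite groups in which Lov\'asz' theorem fails.
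\end{abstract}

\maketitle

\section{Introduction}

In 1967, Lov\'asz~\cite{Lovasz67} proved that a finite relational structure $A$ can be recovered, up to isomorphism, from the numbers of homomorphisms $C\to A$, where $C$ ranges over the finite structures. The statement makes sense in every category with finite hom-sets, and Pultr~\cite{Pultr} called such a category \emph{combinatorial} when the statement is true in it. A series of papers has given sufficient conditions for this. Our starting point is the theorem of Dawar, Jakl and Reggio~\cite[Theorem~5]{DJR}: a locally finite category with pushouts and a proper factorisation system is combinatorial. They applied it to coalgebras for game comonads, and so obtained uniform proofs of homomorphism counting theorems in finite model theory.

In this paper we ask how much of the hypothesis is needed, and what else could replace it. Consider the following two conditions on a category.
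\begin{enumerate}
\item[(P)] Idempotents split, and the pushout of a split epimorphism along any morphism exists.
\item[(K)] Every morphism has a kernel pair, and every kernel pair has a coequaliser.
\end{enumerate}
We first show that a locally finite category satisfying either condition is combinatorial (Theorem~\ref{t:sufficient}). Every category with pushouts satisfies~(P). Thus the factorisation system in the theorem of Dawar, Jakl and Reggio can be dropped, and most of the pushouts with it.

Our main result, Theorem~\ref{t:classification}, says that these are the only two ways in which finite limits and colimits can force Lov\'asz' theorem. Let $\Phi$ and $\Psi$ be arbitrary classes of finite categories, and consider the locally finite categories with split idempotents that have colimits of all shapes in $\Phi$ and limits of all shapes in $\Psi$. Then all these categories are combinatorial if, and only if, either all of them satisfy~(P) or all of them satisfy~(K). We also express this by an explicit condition on $\Phi$ and $\Psi$. In particular, (P) is the weakest sufficient hypothesis on finite colimits alone, and no hypothesis on finite limits alone is sufficient. The assumption that idempotents split is mild: each of the two hypotheses in~\cite{DJR} implies it.

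After some preliminaries in Section~\ref{s:prelim}, we prove the sufficiency of (P) and (K) in Section~\ref{s:sufficient} and the classification in Section~\ref{s:classification}. The classification rests on three counterexamples. The hardest of them, which has all finite limits, finite coproducts and quotients by finite groups, is constructed in Section~\ref{s:construction}.

\subsection*{Related work}
The categorical theorems of Pultr~\cite{Pultr} and Isbell~\cite{Isbell} assume factorisations of morphisms into an epimorphism followed by a monomorphism; see also Lov\'asz~\cite{Lovasz72}. Reggio~\cite[Theorem~4.3]{Reggio} kept the proper factorisation system of~\cite{DJR} and replaced the pushouts by a well-foundedness condition on quotients. Fujino and Matsumoto~\cite[Theorem~2.11]{FM} use no factorisation system. They require each object to have a finite family of proper epimorphisms that admits pushouts and detects all non-monic morphisms out of it. These results are sufficient conditions, and their proofs count monomorphisms. Under~(P) we count a larger class of morphisms, cf.\ Remark~\ref{r:comparison}. We are not aware of an earlier converse to any such result.

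Several ingredients are borrowed. Lemma~\ref{l:counting} is a form of the M\"obius inversion behind the proofs just mentioned, and the use of finiteness of endomorphism monoids to finish the argument goes back to Lov\'asz~\cite{Lovasz72}. The small category $\B$ of Section~\ref{s:classification} is of the kind used by Berger and Leinster~\cite{BL} to realise prescribed hom-set sizes. Adjoining limits and colimits alternately, as in Section~\ref{s:construction}, is inspired by Joyal's free bicompletions~\cite{Joyal}, and the latching sets used there come from the theory of Reedy categories.

\section{Preliminaries}\label{s:prelim}

\subsection{Counting morphisms}
A category is \emph{locally finite} if all its hom-sets are finite. Two objects $m,n$ of such a category have \emph{the same counts} if $|\hom(k,m)|=|\hom(k,n)|$ for every object $k$. They are \emph{twins} if, in addition, they are not isomorphic. A locally finite category is \emph{combinatorial} if it contains no twins.

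Every element of a finite monoid has an idempotent power. Hence a finite monoid whose only idempotent is the identity is a group, and in a locally finite category an endomorphism with a one-sided inverse is invertible.

\subsection{Idempotents}
A category is \emph{Cauchy complete} if each idempotent $e$ \emph{splits}, i.e.\ $e=sp$ with $ps=\id$. In that case, retracts of representable functors are representable. Every finite category $J$ is a full subcategory of a finite Cauchy complete category, its \emph{Cauchy completion}, in which every object is a retract of an object of $J$. The inclusion preserves limits and colimits. A diagram of shape $J$ in a Cauchy complete category extends to the Cauchy completion, with the same cones and cocones. See e.g.~\cite[\S6.5]{Borceux}.

Let $p\colon a\to c$ have a section $s$, and let $h\colon a\to k$. A morphism out of $a$ factors through $p$ precisely when it is unchanged by precomposition with $sp$. So a pushout of $p$ along $h$ is the same as a coequaliser of $h$ and $hsp$. Therefore, (P) is equivalent to:
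\begin{equation}\label{eq:P}
\text{the pair $(h,he)$ has a coequaliser whenever $e$ is idempotent.}
\end{equation}
(The case $h=\id$ gives the splitting of $e$.)

\subsection{Shapes of diagrams}
An object $r$ of a category $J$ is \emph{weakly terminal} if every object has an arrow to $r$. We shall often use the following description of cocones.
\begin{equation}\label{eq:cocones}
\parbox{0.85\textwidth}{If $r$ is weakly terminal, cocones on a diagram $D$ of shape $J$ correspond to morphisms $\lambda$ out of $Dr$ such that $\lambda\circ D\alpha=\lambda\circ D\beta$ for all parallel arrows $\alpha,\beta\colon j\to r$.}
\end{equation}
If $J$ is finite and Cauchy complete and has a weakly terminal object, then it has one whose endomorphisms form a group: take one with the fewest endomorphisms.

We call $J$ \emph{group-like} if it has a weakly terminal object $r$ such that $\Aut(r)$ acts transitively on every set $\hom(j,r)$. A \emph{group quotient} is a colimit whose shape is a finite group. By~\eqref{eq:cocones}, a colimit of finite group-like shape is a group quotient $Dr/\Aut(r)$. We call a category \emph{disconnected} if it has at least two connected components.

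\begin{lemma}\label{l:components}
Let $J$ be finite and disconnected. A Cauchy complete category has $J$-colimits if, and only if, it has binary coproducts and $J'$-colimits for each connected component $J'$ of $J$.
\end{lemma}
\begin{proof}
The condition is clearly sufficient. Conversely, let $J$ have $d+1$ components, let $D$ be a diagram on $J'$, and pick $j\in J'$. Extending $D$ by the constant $Dj$ on the other components shows that $\mathrm{Cocone}(D,-)\times\hom(Dj,-)^d$ is representable. The functor $\mathrm{Cocone}(D,-)$ is a retract of this one, via $\lambda\mapsto(\lambda,\lambda_j,\dots,\lambda_j)$, and so is representable. Similarly, $\hom(a,-)\times\hom(b,-)$ is a retract of the representable functor $\hom(a,-)\times\hom(b,-)^d$.
\end{proof}

\subsection{Families}
Let $\Fam(\C)$ be the category of finite families $(c_i)_{i\in I}$ of objects of $\C$. A morphism $(c_i)_{i\in I}\to(c'_j)_{j\in I'}$ is a function $\varphi\colon I\to I'$ together with morphisms $c_i\to c'_{\varphi(i)}$. This category has finite coproducts, and contains $\C$ as the full subcategory of one-member families. Dually, we set $\Prod(\C)=\Fam(\C^\op)^\op$.

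\begin{lemma}\label{l:Fam}
If $\C$ is locally finite, is Cauchy complete, has limits of a given finite shape, or has group quotients, then the same is true of $\Fam(\C)$. Twins in $\C$ remain twins in $\Fam(\C)$ and in $\Prod(\C)$.
\end{lemma}
\begin{proof}
Local finiteness is clear. The limit of a finite diagram of families is indexed by the limit of the index sets. An element of this set selects a diagram in $\C$, whose limit is the corresponding member. This covers the splitting of idempotents, which is a finite limit. The quotient of $(c_i)$ by a finite group has one member $c_i/G_i$ for each orbit of indices, where $G_i$ is the stabiliser of a representative $i$. Finally, for $t\in\C$, the number of morphisms $(c_i)\to t$ is $\prod_i|\hom(c_i,t)|$ in $\Fam(\C)$ and $\sum_i|\hom(c_i,t)|$ in $\Prod(\C)$.
\end{proof}

\section{A Lov\'asz-Type Theorem without Factorisations}\label{s:sufficient}

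This section is devoted to the following result.

\begin{theorem}\label{t:sufficient}
A locally finite category that satisfies \textup{(P)} or \textup{(K)} is combinatorial.
\end{theorem}

\subsection{Proof of Theorem~\ref{t:sufficient}}
All the counting is done in the next lemma.

\begin{lemma}\label{l:counting}
Suppose $m$ and $n$ have the same counts, and let $\preceq$ be a preorder on $X=\hom(k,m)\sqcup\hom(k,n)$. Assume that for each $f\in X$ there is an epimorphism $q\colon k\to l$ such that, for $g\in X$, we have $f\preceq g$ exactly when $g$ factors through $q$. Then each equivalence class of $\preceq$ has as many elements in $\hom(k,m)$ as in $\hom(k,n)$.
\end{lemma}
\begin{proof}
Since $q$ is epic, the set $\{g\mid f\preceq g\}$ has $|\hom(l,m)|$ elements in $\hom(k,m)$ and $|\hom(l,n)|$ elements in $\hom(k,n)$. These numbers are equal. The set is the disjoint union of the class of $f$ and the classes strictly above it, so the claim follows by downward induction in the finite poset of classes.
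\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sufficient}]
Let $m$ and $n$ have the same counts. Under (P), a \emph{test pair} is a pair $(h,he)$, where $e$ is an idempotent on $m$ or on $n$. Under (K), a test pair is any parallel pair. In both cases, test pairs are closed under postcomposition. Let $\ker f$ be the collection of test pairs $(a,b)$ with $fa=fb$.

For $k\in\{m,n\}$, preorder $\hom(k,m)\sqcup\hom(k,n)$ by inclusion of kernels. We check the hypothesis of Lemma~\ref{l:counting}. Under (K), take for $q$ the coequaliser of the kernel pair of $f$. Under (P), the collection $\ker f$ is finite, and we take for $q$ the joint coequaliser of its members. It can be formed one pair at a time by~\eqref{eq:P}, because test pairs are closed under postcomposition.

Call $f$ \emph{separating} if $a=b$ for all $(a,b)\in\ker f$. Separating morphisms are closed under composition. By Lemma~\ref{l:counting}, there is an $f\colon m\to n$ with $\ker f=\ker\id_m$, i.e.\ a separating one. Similarly, there is a separating $g\colon n\to m$. An idempotent power $e$ of $gf$ is then separating. But $(\id_m,e)\in\ker e$, and so $e=\id_m$. Hence $gf$ is invertible. By symmetry so is $fg$, and therefore $m\cong n$.
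\end{proof}

\begin{corollary}\label{c:pushouts}
A category with pushouts, or with coequalisers, satisfies \textup{(P)}. If it is locally finite, it is therefore combinatorial.
\end{corollary}
\begin{proof}
For coequalisers, see~\eqref{eq:P}. For pushouts, we need only split an idempotent $e$ on $a$. Let $b$ be the pushout of $e$ along $e$, and let $u,v\colon b\to a$ be induced by the pairs $(\id,\id)$ and $(\id,e)$. Then $xu=yv$ holds precisely when $x=y$ and $x=ye$. So the pushout of $u$ and $v$ is a coequaliser of $\id$ and $e$.
\end{proof}

\begin{remark}\label{r:comparison}
Consider the category with objects $0,1,2,3$, two arrows $0\to1$, two arrows $2\to3$, exactly one arrow $i\to j$ for all other $i\leq j$, and no further arrows. It satisfies (P), and it does not have pushouts. The arrow $1\to2$ is neither monic nor epic, and has only trivial factorisations. So this category does not meet the hypotheses of the theorems cited from~\cite{DJR,FM,Isbell,Pultr,Reggio}.

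On the other hand, Lemma~\ref{l:counting} also covers the familiar case of a proper factorisation system $(\mathcal E,\mathcal M)$. Put $f\preceq g$ when $g$ factors through the $\mathcal E$-part of $f$. This is transitive by the lifting property, and $f\preceq\id$ implies $f\in\mathcal M$. We thus obtain monomorphisms $m\to n$ and $n\to m$, and conclude as above. Note also that such a system splits idempotents: if an idempotent is $sp$ with $s$ monic and $p$ epic, then $ps=\id$.
\end{remark}

\subsection{Specialising to coalgebras}
Theorem~\ref{t:sufficient} removes the assumptions of cocompleteness, well-copoweredness and closure under epimorphisms from \cite[Corollary~14 and Remark~15]{DJR}.

\begin{corollary}
Let $\mathbb C$ be a comonad on a category $\A$, and let $\A_f$ be a locally finite full subcategory of $\A$. Suppose that each pair $(h,he)$ in $\A_f$, with $e$ idempotent, has a coequaliser in $\A$ that lies in $\A_f$. Then the category of $\mathbb C$-coalgebras with carrier in $\A_f$ is combinatorial.
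\end{corollary}
\begin{proof}
The forgetful functor from coalgebras to $\A$ is faithful and creates colimits. Hence the category in question is locally finite and satisfies~\eqref{eq:P}.
\end{proof}

\section{The Classification}\label{s:classification}

Let $\B$ be the category consisting of a zero object $0$ and two further objects $m,n$, with exactly two non-zero morphisms other than identities, one $m\to n$ and one $n\to m$. Both their composites are zero. This category is Cauchy complete, and $m,n$ are twins in it. Note that $m$ and $n$ are also twins in the full subcategory $\{m,n\}$, whose only split epimorphisms are identities. So the splitting of idempotents cannot be omitted from (P).

Let $\Phi$ and $\Psi$ be classes of finite categories. We write $\K(\Phi,\Psi)$ for the class of locally finite, Cauchy complete categories with colimits of all shapes in $\Phi$ and limits of all shapes in $\Psi$. A \emph{component} of $\Phi$ is the Cauchy completion of a (non-empty) connected component of a member of $\Phi$, and likewise for $\Psi$.

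\begin{theorem}\label{t:classification}
The following statements are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every category in $\K(\Phi,\Psi)$ is combinatorial.
\item Either every category in $\K(\Phi,\Psi)$ satisfies \textup{(P)}, or every category in $\K(\Phi,\Psi)$ satisfies \textup{(K)}.
\item At least one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for some component $J$ of $\Phi$, some diagram $J\to\B$ has no colimit;
\item $\Phi$ has a component that is not group-like, and a disconnected member;
\item $\Phi$ has a component that is not group-like, and $\Psi$ has a component with no weakly initial object;
\item $\Phi$ has a component that is not group-like, and $\Psi$ has both a disconnected member and a component whose opposite is not group-like.
\end{enumerate}
\end{enumerate}
In cases \textup{(a)} and \textup{(b)} every category in $\K(\Phi,\Psi)$ satisfies \textup{(P)}. In cases \textup{(c)} and \textup{(d)} every category in $\K(\Phi,\Psi)$ satisfies \textup{(K)}.
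\end{theorem}

When $\Phi$ and $\Psi$ are finite, (3) is a finite check. If $\Psi$ is empty, only (a) and (b) can occur, so a hypothesis on finite colimits is sufficient exactly when it implies~(P). If $\Phi$ is empty, no case occurs. As a further illustration, the shape of reflexive coequalisers is not group-like, and $\B$ has reflexive coequalisers. They are therefore sufficient together with binary coproducts, or with pullbacks, but not together with equalisers, nor with finite products.

\subsection{The counterexamples}
Let $\N$ be the category with a zero object $0$, objects $m_i$ and $n_i$ for all $i\geq0$, and the following non-zero morphisms:
\begin{itemize}
\item \emph{inclusions} $m_i\to m_j$ and $n_i\to n_j$ for $i\geq j$, which are the identities when $i=j$;
\item \emph{crossings} $m_i\to n_j$ and $n_i\to m_j$ for all $i,j$.
\end{itemize}
Thus each hom-set has at most one non-zero element. If $f$ and $g$ are composable non-zero morphisms and $f$ is not an identity, we declare $gf$ to be non-zero exactly when $g$ is an inclusion. This is associative: for non-zero non-identities $f,g,h$, both $(hg)f$ and $h(gf)$ are non-zero exactly when $g$ and $h$ are inclusions. The full subcategory $\{0,m_0,n_0\}$ is $\B$.

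\begin{lemma}\label{l:N}
The category $\N$ has equalisers and group quotients, and $m_0,n_0$ are twins in it. Its opposite also has group quotients.
\end{lemma}
\begin{proof}
Every non-zero object has exactly two morphisms to $m_0$ and two to $n_0$, and $m_0\not\cong n_0$. All automorphisms are identities, so group quotients exist trivially in $\N$ and $\N^\op$. For equalisers, it is enough to find the kernel of each non-zero morphism. Inclusions are monic and have kernel $0$. A crossing out of $m_i$ annihilates all morphisms into $m_i$ except the identity. These are precisely the morphisms that factor through the inclusion $m_{i+1}\to m_i$, which is therefore the kernel. The case of $n_i$ is symmetric.
\end{proof}

The second counterexample is $\Prod(\N)$. The third is provided by the next theorem, whose proof is postponed to Section~\ref{s:construction}.

\begin{theorem}\label{t:construction}
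There is a locally finite category with finite limits, finite coproducts and group quotients that is not combinatorial.
\end{theorem}

\subsection{Colimits generated by a shape}
Throughout this subsection, $J$ is a finite, connected, Cauchy complete category and $\A$ is a category with $J$-colimits. We preorder the objects of $J$ by the existence of arrows.

\begin{lemma}\label{l:shapes}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $J$ has no weakly terminal object, then $\A$ has pushouts.
\item If $J$ is not group-like and $\A$ has binary coproducts, then $\A$ has coequalisers.
\item If $J$ is not group-like and $\A$ has pullbacks, then $\A$ satisfies \textup{(K)}.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The preorder has two distinct maximal equivalence classes $S_1,S_2$. Let $J_i$ consist of the objects lying below no maximal class other than $S_i$. The sets $J_1$ and $J_2$ are disjoint, upward closed and connected. Given $f_1\colon a\to b_1$ and $f_2\colon a\to b_2$, define a diagram that sends $J_i$ to $b_i$, all other objects to $a$, and each arrow to an identity or to $f_i$, as appropriate. A cocone $\lambda$ is constant on $J_i$, say with value $\mu_i$. Attach the morphism $\mu_if_i$ to the objects of $J_i$, and $\lambda_j$ to each other object $j$. The attached morphisms agree along every arrow, so they all coincide. Hence cocones correspond to pairs with $\mu_1f_1=\mu_2f_2$, and the colimit is the pushout.

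Pushouts and binary coproducts give all coequalisers, and pushouts alone give coequalisers of kernel pairs. So in (ii) and (iii) we may assume that $J$ has a weakly terminal object $r$, and that $G=\End(r)$ is a group. Let $F(i)$ be the set of $G$-orbits on $\hom(i,r)$. This is a presheaf with non-empty values, and $F(r)$ is a singleton. As $J$ is not group-like, there is an object $j$ with $|F(j)|\geq2$.

(ii) Let $f,g\colon x\to y$. Colour each element of $F(j)$ by $f$ or $g$, using both colours. If $\gamma\colon j\to i$ factors through $r$, the orbit of $\delta\gamma$ is the same for all $\delta\colon i\to r$, and we give $\gamma$ the colour of that orbit. These colours are invariant under postcomposition. Let $X(i)$ be the set of arrows $j\to i$ that do not factor through $r$, and put
\[
T(i)=y+\coprod_{\gamma\in X(i)}x.
\]
For $\eta\colon i\to i'$, let $T\eta$ be the identity on $y$. It maps the summand $\gamma$ identically to the summand $\eta\gamma$ if $\eta\gamma\in X(i')$, and otherwise to $y$ by the colour of $\eta\gamma$. By invariance of the colours, $T$ is a functor.

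We have $T(r)=y$, and each $T\alpha$ with $\alpha\colon i\to r$ is $f$ or $g$ on every summand $x$. Further, $\id_j\in X(j)$, for otherwise $j\cong r$ and $|F(j)|=1$. On the summand $\id_j$, both $f$ and $g$ occur as $\alpha\colon j\to r$ varies. By~\eqref{eq:cocones}, the colimit of $T$ is the coequaliser of $f$ and $g$.

(iii) Given $f\colon k\to x$, let $T(i)$ be the fibre product over $x$ of $F(i)$ copies of $k$. This is covariant in $i$, we have $T(r)=k$, and $T\alpha$ is the projection indexed by the orbit of $\alpha\colon i\to r$. Any two projections factor jointly through the kernel pair of $f$. For two projections of $T(j)$ with distinct indices, the factorisation $T(j)\to k\times_xk$ is a split epimorphism. By~\eqref{eq:cocones}, the colimit of $T$ is the coequaliser of the kernel pair.
\end{proof}

\begin{lemma}\label{l:test}
Let $\Z$ be $\B$ or $\N$. If $\A$ is Cauchy complete and some diagram $D\colon J\to\Z$ has no colimit, then $\A$ satisfies \textup{(P)}.
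\end{lemma}
\begin{proof}
We use two properties of $\Z$. Every endomorphism is an identity or zero, and
\begin{equation}\label{eq:units}
\text{if $gf$ is the identity of a non-zero object, then $f$ and $g$ are identities.}
\end{equation}
By Lemma~\ref{l:shapes}(i), we may assume that $J$ has a weakly terminal object $r$ whose endomorphisms form a group.

Call $j\in J$ \emph{bad} if $D\alpha\neq D\beta$ for some $\alpha,\beta\colon j\to r$. By~\eqref{eq:cocones} there is a bad object, and so $Dr\neq0$. No object $i$ with an arrow $\gamma\colon r\to i$ is bad: for any $\alpha\colon i\to r$, the arrow $\alpha\gamma$ is invertible, so $D\alpha$ is an identity by~\eqref{eq:units}. Choose a maximal bad object $j$. Let $J_0$ be its equivalence class, $J_-$ the set of objects strictly below it, and $J_+$ the set of remaining objects. Then $r\in J_+$, and no arrow goes backwards in the order $J_-,J_0,J_+$. An object of $J_+$ that receives an arrow from $J_0$ is not bad.

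Let $V$ be the finite non-empty set of non-zero morphisms $D\gamma$, with $\gamma\colon i\to r$ and $i\in J_0$. There is a $v\colon x\to Dr$ in $V$ that is not of the form $v'w$ with $v'\in V$ and $w$ a non-identity. Indeed, otherwise some $v\in V$ would satisfy $v=vw$ with $w$ a composite of one or more non-identities, and~\eqref{eq:units} would force $w=0$.

We say that an arrow $\gamma\colon i\to i'$ of $J$ is \emph{marked} in the following three cases:
\begin{itemize}
\item $i,i'\in J_+$;
\item $i,i'\in J_0$ and $D\gamma=\id_x$;
\item $i\in J_0$, $i'\in J_+$ and $D(\delta\gamma)=v$ for some $\delta\colon i'\to r$.
\end{itemize}
The last condition is independent of $\delta$, since $i'$ is not bad. A composite $i\to i'\to i''$ is marked if, and only if, both factors are. This is immediate if $i\notin J_0$. It follows from the independence of $\delta$ if $i\in J_0$ and $i'\in J_+$, from~\eqref{eq:units} if all three objects are in $J_0$, and from the choice of $v$ if $i,i'\in J_0$ and $i''\in J_+$.

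Now let $p\colon a\to c$ have a section $s$ in $\A$, and let $h\colon a\to k$. Define objects $T(i)$ and morphisms $\sigma_i\colon c\to T(i)$ and, for $i\notin J_+$, $\pi_i\colon T(i)\to c$ as follows.
\[
\begin{array}{l|ccc}
 & T(i)&\sigma_i&\pi_i\\ \hline
i\in J_+ & k & hs & \\
i\in J_0\text{ and }Di=x & a & s & p\\
\text{otherwise} & c & \id & \id
\end{array}
\]
Let $T$ send the three kinds of marked arrows to $\id_k$, $\id_a$ and $h$, respectively, and an unmarked arrow $i\to i'$ to $\sigma_{i'}\pi_i$. Every $\gamma\colon i\to i'$ satisfies $T\gamma\circ\sigma_i=\sigma_{i'}$, and also $\pi_{i'}\circ T\gamma=\pi_i$ if $i'\notin J_+$. Together with the rule for marked composites, this shows that $T$ is a functor.

Two parallel arrows into $r$ have the same image under $T$, except that one may be sent to $h$ and the other to $hsp$. By~\eqref{eq:cocones}, the colimit of $T$ is the coequaliser of $h$ and $hsp$, provided this exception does occur. So take $i\in J_0$ and $\gamma\colon i\to r$ with $D\gamma=v$. We need an unmarked arrow $i\to r$. Pick $\eta\colon i\to j$ and $\theta\colon j\to i$. If $D(\theta\eta)=0$, then $\gamma\theta\eta$ is unmarked. Otherwise $D\eta$ is an identity by~\eqref{eq:units}. Then $i$ is bad because $j$ is, and so some arrow $i\to r$ is unmarked.
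\end{proof}

\subsection{Proof of Theorem~\ref{t:classification}}
The implication (2)$\Rightarrow$(1) is Theorem~\ref{t:sufficient}.

(3)$\Rightarrow$(2). Let $\A\in\K(\Phi,\Psi)$. By Lemma~\ref{l:components}, $\A$ has $J$-colimits for every component $J$ of $\Phi$, and it has binary coproducts if $\Phi$ has a disconnected member. The dual statements hold for $\Psi$. In case (a), $\A$ satisfies (P) by Lemma~\ref{l:test}. In case (b), it has coequalisers by Lemma~\ref{l:shapes}(ii), and so satisfies (P). In case (c), it has pullbacks by the dual of Lemma~\ref{l:shapes}(i). In case (d), it has binary products and, by the dual of Lemma~\ref{l:shapes}(ii), equalisers; so again it has pullbacks. In the last two cases, $\A$ satisfies (K) by Lemma~\ref{l:shapes}(iii).

(1)$\Rightarrow$(3). Suppose that (3) fails. We exhibit a category with twins in $\K(\Phi,\Psi)$. If all components of $\Phi$ are group-like, then $\Phi$-colimits are finite coproducts of group quotients, and the category of Theorem~\ref{t:construction} will do.

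Assume now that some component of $\Phi$ is not group-like. As (b) fails, every member of $\Phi$ is connected or empty. As (a) fails, $\B$ has $J$-colimits for every component $J$ of $\Phi$. But $\B$ has twins, so it does not satisfy (P). Lemma~\ref{l:test}, applied with $\A=\B$ and $\Z=\N$, shows that $\N$ has $J$-colimits for all these $J$. Since $\N$ has an initial object, it has $\Phi$-colimits.

As (c) fails, every component of $\Psi$ has a weakly initial object. By the dual of~\eqref{eq:cocones}, limits of these shapes are iterated equalisers. So if $\Psi$ has no disconnected member, then $\N\in\K(\Phi,\Psi)$ by Lemma~\ref{l:N}.

If $\Psi$ does have a disconnected member then, as (d) fails, the opposite of each of its components is group-like. By Lemma~\ref{l:Fam}, the category $\Fam(\N^\op)$ is locally finite and Cauchy complete, and has finite coproducts, group quotients, and limits of shape $J^\op$ for all $J\in\Phi$. Hence $\Prod(\N)\in\K(\Phi,\Psi)$, and this category has twins by the same lemma. \qed

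\section{A Finitely Complete Counterexample}\label{s:construction}

In this section we prove Theorem~\ref{t:construction}. Starting from $\B$, we adjoin limits and group quotients alternately. A new limit may have different numbers of morphisms to $m$ and to $n$, and we correct this by adding morphisms out of it. The morphisms out of a quotient cannot be adjusted in this way. We therefore make the correction equivariantly, and show that the quotients then need none. Throughout, $t$ ranges over $\{m,n\}$.

\subsection{Stages}

\begin{definition}
A \emph{prestage} is a finite Cauchy complete category $\C$, containing $\B$ as a full subcategory and having $0$ as a zero object, with the following data:
\begin{itemize}
\item a finite set of limit cones over finite diagrams, and a finite set of quotients $y\to y/H$ with $H\leq\Aut(y)$, all of which are called \emph{designated};
\item subpresheaves $\Gamma_t\subseteq\hom(-,t)$ that contain all zero morphisms, and whose members in $\B$ are exactly the non-identities into $t$.
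\end{itemize}
The members of $\Gamma_t$ are called \emph{ghosts}, and the other morphisms into $t$ are called \emph{real}. Let $W_t$ be the presheaf of pointed sets obtained from $\hom(-,t)$ by collapsing $\Gamma_t$ to the base point $*$. We require that:
\begin{enumerate}[label=(S\arabic*)]
\item $W_t$ sends designated limit cones to colimit cocones of pointed sets;
\item if $q$ is a designated quotient and $uq$ is a ghost, then $u$ is a ghost.
\end{enumerate}
An object $c$ is \emph{balanced} if $|\hom(c,m)^H|=|\hom(c,n)^H|$ for all $H\leq\Aut(c)$. A \emph{stage} is a prestage in which every object is balanced.
\end{definition}

An \emph{extension} of $\C$ contains $\C$ as a full subcategory, retains its designated cones and quotients, and has the same ghosts in $\C$. The category $\B$, with nothing designated, is a stage. We note a consequence of (S1):
\begin{equation}\label{eq:legs}
\parbox{0.85\textwidth}{Each real morphism out of the vertex of a designated cone is a leg of the cone followed by a real morphism.}
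\end{equation}

\subsection{Adjoining a limit}

\begin{lemma}\label{l:limit}
Let $D$ be a finite diagram in a stage $\C$. Some prestage extends $\C$, has a designated limit of $D$, and has no new designated quotients.
\end{lemma}
\begin{proof}
Let $\PP=\Set^{\C^\op}\times\Set_*^\op\times\Set_*^\op$, where $\Set_*$ is the category of pointed sets. We regard $\C$ as a subcategory of $\PP$, not necessarily full, via
\[
c\mapsto(\hom(-,c),\,W_mc,\,W_nc).
\]
By (S1), designated cones are limits in $\PP$. Let $K$ be a limit of $D$ in $\PP$, regarded as a new object, with legs $\pi_j$. Its last two components are $W_tK=\colim W_tD$. Below, $A$ and $A'$ range over $K$ and the objects of $\C$.

A $\PP$-morphism $v\colon A\to t$ induces a map $W_t(t)\to W_tA$. We call the image of $\id_t$ the \emph{class} of $v$. A morphism $K\to t$ is \emph{real} if it has the form $u\pi_j$ with $u$ in $\C$, and its class is not $*$. Each element of $W_tK$ other than $*$ is the class of exactly one real morphism. Indeed, it has a representative in some $W_t(Dj)$. Any two representatives are joined by a zigzag that avoids the base points. Each step of the zigzag is thus an equation $u=u'\circ D\alpha$ in $\C$, with $\alpha\colon j\to j'$, and this gives $u\pi_j=u'\pi_{j'}$.

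A morphism with domain in $\C$ is \emph{standard} if it belongs to $\C$, or if it has codomain $K$ and its composites with all the $\pi_j$ belong to $\C$. Call a $\PP$-morphism $f\colon A\to A'$ \emph{admissible} if
\begin{enumerate}[label=(\roman*)]
\item $fw$ is standard for every standard morphism $w$ into $A$, and
\item for every real $u\colon A'\to t$, the composite $uf$ is real or has class $*$.
\end{enumerate}
The admissible morphisms form a finite category $\C'$, which contains the $\pi_j$. The admissible morphisms with domain in $\C$ are exactly the standard ones. So $\C$ is a full subcategory of $\C'$, and $\hom_{\C'}(c,K)=\lim\hom_\C(c,D-)$ for $c\in\C$. It follows that designated quotients remain colimits, and that $0$ remains initial. The unique $\PP$-morphism $K\to0$ is admissible, so $0$ also remains terminal.

Consider a designated cone, or the cone $(\pi_j)$. Let $f$ be a $\PP$-morphism from $A$ to its vertex whose composites with the legs are admissible. Then $f$ satisfies (i) by the universal property of the cone. It satisfies (ii) by~\eqref{eq:legs}, or by the definition of real morphisms out of $K$. Hence all these cones are limits in $\C'$, and we designate $(\pi_j)$ as well.

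Declare the admissible morphisms $A\to t$ of class $*$ to be the ghosts. By (ii) with $u=\id_t$, all other admissible morphisms into $t$ are real. So collapsing the ghosts in $\hom_{\C'}(A,t)$ gives $W_tA$, naturally in $A$, and (S1) holds. Condition (S2) concerns only morphisms of $\C$.

Finally, pass to the Cauchy completion of $\C'$. Declare $u$ to be a ghost if $uw$ is a ghost for every $w$ with domain in $\C'$. This gives the required prestage.
\end{proof}

\begin{lemma}\label{l:balance}
In Lemma~\ref{l:limit}, the extension can be chosen to be a stage.
\end{lemma}
\begin{proof}
Let $\C'$ be a prestage as in Lemma~\ref{l:limit}, and $k$ an unbalanced object of it. Since $\C$ is Cauchy complete and its objects are balanced, $k$ is not a retract of any object of $\C$. We construct another such prestage $\C''$ with the same objects, isomorphisms and retract relation, in which $k$ is balanced, and in which the morphisms out of an object are unchanged unless $k$ is a retract of it. The lemma follows by treating the isomorphism classes one at a time, in an order in which each comes after its proper retracts.

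Write $\bar m=n$ and $\bar n=m$. Let $E_t(c)$ consist of a base point $*$ and the symbols $[u,p]$, where $u\colon k\to\bar t$ is non-zero and $p\colon c\to k$ is a split epimorphism. We identify $[ua,p]$ with $[u,ap]$ for $a\in\Aut(k)$. Put $[u,p]\cdot f=[u,pf]$ if $pf$ is a split epimorphism, and $[u,p]\cdot f=*$ otherwise. Then $E_t$ is a presheaf of pointed sets on $\C'$. It is trivial at $c$ unless $k$ is a retract of $c$, and $E_t(k)\cong\hom_{\C'}(k,\bar t)$ as pointed $\Aut(k)$-sets.

A morphism $c\to d$ of $\C''$ is a pair $(f,\rho)$. Here $f\colon c\to d$ is in $\C'$, and $\rho$ assigns to each $u\colon d\to t$ in $\C'$ an element $\rho(u)\in E_t(c)$, which must be $*$ unless $u$ is real and $uf=0$. Composition is given by
\[
(g,\sigma)\circ(f,\rho)=(gf,\tau),\qquad
\tau(u)=\begin{cases}\sigma(u)\cdot f&\text{if }ug=0,\\ \rho(ug)&\text{otherwise.}\end{cases}
\]
To verify the category axioms, let $(f,\rho)$ act as the maps of wedge sums
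\[
\hom_{\C'}(d,t)\vee E_t(d)\to\hom_{\C'}(c,t)\vee E_t(c)
\]
that send $u$ to $uf$ if $uf\neq0$, send $u$ to $\rho(u)$ if $uf=0$, and act by $f$ on $E_t(d)$. A pair is determined by $f$ and its action, and the action of a composite is the composite of the actions.

We identify $f$ with $(f,*)$. This inclusion $\C'\to\C''$ and the projection $\C''\to\C'$ are functors that fix the objects. If $f$ is invertible, then $\rho$ is necessarily trivial. So the isomorphisms and the retract relation are unchanged. If $k$ is not a retract of $c$, then the morphisms out of $c$ are unchanged. In particular, $\C$ is still a full subcategory, the designated quotients are still colimits, and $0$ is still initial. It is still terminal because no real morphism has domain $0$.

The only real morphism with domain $t$ is $\id_t$. Therefore
\[
\hom_{\C''}(k,t)\cong\hom_{\C'}(k,t)\vee E_t(k)\cong\hom_{\C'}(k,t)\vee\hom_{\C'}(k,\bar t)
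\]
as $\Aut(k)$-sets, and so $k$ is balanced in $\C''$.

Declare $(u,\rho)$ to be a ghost when $u$ is. If $u$ is real then $\rho$ is trivial, so the sets $W_t(c)$ are unchanged, and (S1) and (S2) persist. We check that a designated cone $(\pi_j)$ over a diagram $D'$ is still a limit. A cone $(f_j,\rho_j)$ over $D'$ with vertex $c$ consists of a cone $(f_j)$ in $\C'$ and cocones $W_tD'\to E_t(c)$ given by the $\rho_j$. By (S1), there are unique $f$ and $\rho$ such that $\pi_jf=f_j$, $\rho$ is trivial on ghosts, and $\rho(u\pi_j)=\rho_j(u)$ for all $u$. The pair $(f,\rho)$ is a morphism. Indeed, by~\eqref{eq:legs} each real morphism out of the vertex has the form $u\pi_j$, and $\rho_j(u)\neq*$ implies $u\pi_jf=uf_j=0$.

It remains to split an idempotent $\varepsilon=(e,\rho)$. Write $e=sp$ with $ps=\id$ in $\C'$. The morphisms $\varepsilon e\varepsilon$ and $\varepsilon\varepsilon$ have the same first component and the same action: both send $u$ to $ue$ if $ue\neq0$, and to $\rho(u)\cdot e$ otherwise. Hence $\varepsilon=(\varepsilon s)(p\varepsilon)$. Moreover, $(p\varepsilon)(\varepsilon s)$ has first component $\id$, so it is the identity.
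\end{proof}

\subsection{Adjoining group quotients}
A \emph{model} on a stage is a presheaf $P$ such that $P(y/H)\to P(y)^H$ is bijective for every designated quotient. Representable presheaves are models, and we identify them with objects. Retracts of models are models. If a finite group $G$ acts on a model $P$, we write $P/G$ for the pointwise quotient and $P\dq G$ for the quotient in the category of models. A model is \emph{finite} if all its values are.

A \emph{tower} is a sequence of stages $\B=\C_0\subseteq\C_1\subseteq\dots\subseteq\C_w$, each extending the previous one, in which every step $\C_{\ell-1}\subseteq\C_\ell$ is of one of two kinds.
\begin{itemize}
\item In a \emph{plain step}, no new quotient is designated.
\item In a \emph{quotient step}, $\C_\ell$ is the full subcategory of models on $\C_{\ell-1}$ consisting of the representables and a new object $y\dq H$ for each $y\in\C_{\ell-1}$ and $H\leq\Aut(y)$. The morphisms $y\to y\dq H$ are newly designated.
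\end{itemize}
We put $\C_{-1}=\emptyset$ and count step $0$ as plain. An object $z$ is \emph{plain} if the step $\ell$ at which it first appears is plain. For such $z$ and a presheaf $P$ on $\C_w$, the \emph{latching set} $L_zP$ is the colimit of the sets $P(c)$ over all morphisms $z\to c$ with $c\in\C_{\ell-1}$. It comes with a natural map $L_zP\to P(z)$.

\begin{lemma}\label{l:models}
Let a finite group $G$ act on a finite model $P$ on the last stage of a tower. Then $P\dq G$ exists and is finite, and its formation commutes with restriction to earlier stages. For each plain object $z$, the following square is a pushout.
\[
\begin{tikzcd}
(L_zP)/G\arrow{r}\arrow{d}&P(z)/G\arrow{d}\\
L_z(P\dq G)\arrow{r}&(P\dq G)(z)
\end{tikzcd}
\]
\end{lemma}
\begin{proof}
We use induction on the length of the tower, starting from the empty category. Let $i^*$ denote restriction from $\C_w$ to $\C_{w-1}$.

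If step $w$ is a quotient step, then $i^*$ is an equivalence between the categories of models. Its inverse sends $R$ to the presheaf $\hom(-,R)$ on $\C_w$. Indeed, this is a model restricting to $R$, and a morphism of models that is bijective at $y$ is also bijective at $y\dq H$. The equivalence preserves finiteness, and there are no new plain objects.

If step $w$ is plain, the models on $\C_w$ are the presheaves whose restrictions are models. Let $i_!$ be the left adjoint of $i^*$ on presheaves, so that $i^*i_!\cong\id$ and $(i_!i^*P)(z)=L_zP$ for new $z$. Let $Q$ be the pushout of the presheaves
\[
P/G\longleftarrow i_!i^*(P/G)\longrightarrow i_!\bigl((i^*P)\dq G\bigr).
\]
It is finite and restricts to $(i^*P)\dq G$, so it is a model. A morphism from $Q$ to a model $R$ is a $G$-invariant morphism $P\to R$ together with a factorisation of its restriction through $(i^*P)\dq G$. This factorisation exists and is unique, so $Q=P\dq G$. Evaluating at a new object $z$ gives the stated square.
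\end{proof}

The next lemma is the reason why quotients need no correction.

\begin{lemma}\label{l:closure}
On the last stage of a tower, the models isomorphic to some $y\dq H$, with $y$ an object and $H\leq\Aut(y)$, are closed under retracts and group quotients.
\end{lemma}
\begin{proof}
All models in this proof are finite. Let $z$ be plain. An element of $P(z)$ is \emph{degenerate} if it is in the image of $L_zP$, that is, if as a morphism $z\to P$ it factors through an object that appears at an earlier step than $z$. Write $x\approx x'$ if $x=x'$ or both are degenerate. Let $\kappa_z(P)$ be the kernel equivalence relation of $L_zP\to P(z)$. Morphisms of models preserve degeneracy, $\approx$ and $\kappa_z$. The pushout in Lemma~\ref{l:models} yields two facts about $q\colon P\to P\dq G$.
\begin{enumerate}[label=(Q\arabic*)]
\item The map $q$ induces a bijection from the orbits of non-degenerate elements of $P(z)$ onto the non-degenerate elements of $(P\dq G)(z)$.
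\item The equivalence relation $\kappa_z(P\dq G)$ is generated by the image of $\kappa_z(P)$.
\end{enumerate}
For (Q2), note that two elements of $(L_zP)/G$ with the same image in $P(z)/G$ have representatives with the same image in $P(z)$.

Call a morphism of models $f\colon P\to R$ a \emph{cover} if the following hold for all plain objects $z$ and $z'$.
\begin{enumerate}[label=(C\arabic*)]
\item The equivalence relation $\kappa_z(R)$ is generated by the image of $\kappa_z(P)$.
\item If $p_1,p_2\in R(z')$ are non-degenerate and $a_1,a_2\colon z\to z'$ satisfy $p_1a_1\approx p_2a_2$, then there are $s_1,s_2\in P(z')$ with $fs_i=p_i$ and $s_1a_1\approx s_2a_2$.
\end{enumerate}
Identities are covers. Covers compose, since the $s_i$ in (C2) are again non-degenerate. If $gf$ is a cover then so is $g$; in particular, split epimorphisms are covers. Each quotient map $P\to P\dq G$ is a cover. Indeed, (C1) is (Q2). For (C2), choose any lifts $s_i$, which exist by (Q1). Again by (Q1), the elements $s_1a_1$ and $s_2a_2$ are either both degenerate or in the same orbit. In the latter case, translate $s_2$ by an element of $G$.

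Thus every retract or group quotient $R$ of a model $y\dq H$ has a cover by a representable. It suffices to show that any $R$ with such a cover has the required form. Choose a cover $p\colon y\to R$ with $y$ appearing at the earliest possible step and, subject to this, with $|\End(y)|$ minimal. Then $y$ is plain, for otherwise we could precompose $p$ with a designated quotient. Also, $p\in R(y)$ is non-degenerate, for otherwise it would factor through a cover by an earlier object. Let
\[
H=\{h\in\End(y)\mid ph=p\}.
\]
A non-identity idempotent in $H$ would split in the stage where $y$ appears, giving a cover by an object with fewer endomorphisms. So $H$ is a group. Write $p=\varphi q$, where $q\colon y\to y\dq H$ is the quotient map.

We show by induction on $\ell$ that $\varphi$ is bijective at every object of $\C_\ell$. At a quotient step this is automatic, because both sides are models. So let $z$ be a plain object appearing at step $\ell$. By induction, $L_z\varphi$ is bijective.

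It follows that the degenerate elements of $R(z)$ are in the image of $\varphi$. The non-degenerate ones are in the image of $p$, by (C2) with $z'=z$ and $a_1=a_2=\id$. So $\varphi$ is surjective at $z$.

For injectivity, let $x,x'\in(y\dq H)(z)$ satisfy $\varphi x=\varphi x'$. Suppose first that both are degenerate, and lift them to $L_z(y\dq H)$. By (C1) for $p$ and the bijectivity of $L_z\varphi$, the lifts are related by the equivalence relation generated by the image of $\kappa_z(y)$. Hence $x=x'$.

Otherwise we may assume that $x$ is non-degenerate, so $x=qa_1$ for some $a_1\colon z\to y$. If $x'$ is non-degenerate, write $x'=qa_2$. If $x'$ is degenerate, then $\ell\geq1$, and we let $a_2\colon z\to y$ be the zero morphism, which is degenerate. In both cases $pa_1\approx pa_2$. By (C2) with $p_1=p_2=p$, there are $h_1,h_2\in H$ such that $h_1a_1\approx h_2a_2$. Applying $q$ gives $x\approx qa_2$. As $x$ is non-degenerate, $x=qa_2$ and $a_2$ is non-degenerate. So we are in the first of the two cases, and $x=x'$.
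\end{proof}

\begin{lemma}\label{l:quotient}
Every tower can be prolonged by a quotient step.
\end{lemma}
\begin{proof}
Let $\C$ be the last stage, and let $\C'$ be the category prescribed by a quotient step. It is finite by Lemma~\ref{l:models} and Cauchy complete by Lemma~\ref{l:closure}. The designated cones and quotients of $\C$ are limits and colimits in the category of models, and hence in $\C'$. The object $0$ is the terminal presheaf. It is initial in $\C'$ because $y\dq H$ restricts on $\B$ to the pointwise quotient, and so has a single element at $0$.

By (S2), $\Gamma_t$ is a model. Declare a morphism into $t$ to be a ghost if it factors through $\Gamma_t$. Then (S2) holds for the new quotients by their universal property, and (S1) is unaffected.

Finally, let $Q\in\C'$ and $G\leq\Aut(Q)$. By Lemma~\ref{l:closure}, $Q\dq G\cong y\dq H$ for some $y\in\C$ and $H\leq\Aut(y)$. Hence $\hom(Q,t)^G\cong\hom(y,t)^H$ for both values of $t$. Since $y$ is balanced, so is $Q$.
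\end{proof}

\subsection{Proof of Theorem~\ref{t:construction}}
Starting from $\B$, apply Lemmas~\ref{l:balance} and~\ref{l:quotient} alternately, and let $\U$ be the union of the resulting stages. Each stage contains only countably many finite diagrams, up to isomorphism of shapes. We can therefore arrange that every finite diagram in $\U$ receives a designated limit at some step.

Each stage is a finite full subcategory of $\U$, so $\U$ is locally finite. Designated cones and quotients keep their universal properties in all later stages, and hence in $\U$. Thus $\U$ has finite limits. It has group quotients, since the quotient by an action on $y$ is the quotient by the image of the group in $\Aut(y)$. Every object is balanced, so $m$ and $n$ have the same counts in $\U$. They are not isomorphic, because $\B$ is a full subcategory. By Lemma~\ref{l:Fam}, the category $\Fam(\U)$ has all the required properties. \qed

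\section{Conclusion}

For categories with split idempotents, Theorem~\ref{t:classification} determines exactly which finite limits and colimits guarantee that morphism counts are a complete isomorphism invariant. The hypothesis of Dawar, Jakl and Reggio can be weakened to (P), and no further in terms of finite colimits. Finite limits help only when they supply kernel pairs to be coequalised. Whenever a hypothesis is insufficient, this is witnessed by one of the three fixed categories $\N$, $\Prod(\N)$ and $\Fam(\U)$.

The classification concerns hypotheses, and does not say that an individual combinatorial category satisfies (P) or (K). We have also not treated infinite shapes, or hypotheses too weak to split idempotents. Finally, the category $\U$ is built by an infinite iteration, and it would be interesting to find a category of familiar structures with the same properties.

\begin{thebibliography}{10}

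\bibitem{BL}
C.~Berger and T.~Leinster.
The Euler characteristic of a category as the sum of a divergent series.
\emph{Homology Homotopy Appl.}, 10(1):41--51, 2008.

\bibitem{Borceux}
F.~Borceux.
\emph{Handbook of Categorical Algebra 1: Basic Category Theory}.
Cambridge University Press, 1994.

\bibitem{DJR}
A.~Dawar, T.~Jakl, and L.~Reggio.
Lov\'asz-type theorems and game comonads.
In \emph{Proceedings of the 36th Annual ACM/IEEE Symposium on Logic in Computer Science}, 2021. arXiv:2105.03274.

\bibitem{FM}
S.~Fujino and M.~Matsumoto.
Lov\'asz's hom-counting theorem by inclusion-exclusion principle.
arXiv:2206.01994, 2022.

\bibitem{Isbell}
J.~Isbell.
Some inequalities in hom sets.
\emph{J. Pure Appl. Algebra}, 76:87--110, 1991.

\bibitem{Joyal}
A.~Joyal.
Free bicomplete categories.
\emph{C. R. Math. Rep. Acad. Sci. Canada}, 17(5):219--224, 1995.

\bibitem{Lovasz67}
L.~Lov\'asz.
Operations with structures.
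\emph{Acta Math. Acad. Sci. Hungar.}, 18:321--328, 1967.

\bibitem{Lovasz72}
L.~Lov\'asz.
Direct product in locally finite categories.
\emph{Acta Sci. Math. (Szeged)}, 33:319--322, 1972.

\bibitem{Pultr}
A.~Pultr.
Isomorphism types of objects in categories determined by numbers of morphisms.
\emph{Acta Sci. Math. (Szeged)}, 35:155--160, 1973.

\bibitem{Reggio}
L.~Reggio.
Polyadic sets and homomorphism counting.
\emph{Adv. Math.}, 410:108712, 2022. arXiv:2110.11061.

\end{thebibliography}

\end{document}
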